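\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\rn{{\mathbb R^n}}
\def\cd{{\mathcal D}}
\def\ce{{\mathcal E}}
\def\qa{{\mathcal Q_\alpha(\mathbb R^n)}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{An Elementary Proof of the Capacity Gauge Criterion for\\
Quasisymmetric Composition on $\mathcal Q_\alpha(\mathbb R^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
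\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract.}
Let $0<\alpha<\min\{1,n/2\}$. Liu and Xiao recently proved that, for a quasisymmetric mapping $\varphi$ of $\rn$, the squared norm of $f\mapsto f\circ\varphi^{-1}$ on $\qa$ is comparable to the capacity gauge $\|\varphi\|_{\mathscr G_{1-2\alpha/n}}$. We give a short, self-contained proof. Both directions rest on one Cauchy--Schwarz estimate along chains of dyadic cubes. It is applied to a telescoping series of averages for sufficiency, and to a sum of Lipschitz bumps with random signs for necessity. The proof uses no wavelets, no Muckenhoupt weights and no equivalent norm on $\qa$. As a result, the $A_\infty$ hypothesis previously imposed for $n=1$ is removed, and the constants depend only on $n$, $\alpha$ and the distortion function of $\varphi$.

\smallskip
{\it Key words and phrases.} $\mathcal Q_\alpha$ space, quasisymmetric mapping, composition operator, capacity gauge, random signs.}
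\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{sec1}

\subsection{The spaces $\qa$}

Ess\'en, Janson, Peng and Xiao \cite{EJPX} defined the spaces $\qa$ as Euclidean counterparts of the analytic $Q_p$ spaces of Aulaskari, Xiao and Zhao \cite{AXZ}. They are subspaces of $\mathrm{BMO}(\rn)$ that are invariant under translations and dilations. Throughout the paper we fix
$$
n\ge1,\qquad 0<\alpha<\min\{1,\,n/2\},\qquad \beta:=1-\frac{2\alpha}{n}\in(0,1).
$$

\begin{definition}
For a cube $P\subset\rn$ and a measurable function $f$ on $P$, put
$$
\ce(f;P):=\int_P\int_P\frac{|f(u)-f(v)|^2}{|u-v|^{n+2\alpha}}\,du\,dv.
$$
A function $f\in L^2_{\rm loc}(\rn)$ belongs to $\qa$ if
$$
\|f\|_{\qa}^2:=\sup_{\text{cubes }P\subset\rn}|P|^{-\beta}\,\ce(f;P)<\infty.
$$
\end{definition}

\subsection{The composition problem and earlier work}

\begin{definition}
Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $\varphi$ of $\rn$ is \emph{$\eta$-quasisymmetric} if
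$$
\frac{|\varphi(x)-\varphi(y)|}{|\varphi(x)-\varphi(z)|}\le\eta\left(\frac{|x-y|}{|x-z|}\right)
$$
whenever $x,y,z$ are distinct. Its \emph{composition operator} is $\mathcal C_\varphi f:=f\circ\varphi^{-1}$.
\end{definition}

On $\mathrm{BMO}(\rn)$, the boundedness of $\mathcal C_\varphi$ was settled by Reimann \cite{Reimann} for $n\ge2$ and by Jones \cite{Jones} for $n=1$. The corresponding question for $\qa$ is \cite[Problem 8.4]{EJPX}. Koskela, Xiao, Zhang and Zhou \cite{KXZZ} showed that $\mathcal C_\varphi$ can be unbounded. They also gave a sharp sufficient condition in terms of the size of the set where the Jacobian degenerates.

Hu and Zhou \cite{HZ} characterized the bounded composition operators on the analytic $Q_p$ spaces by a dyadic capacity gauge. Building on their work, Liu and Xiao \cite[Theorem 1.9]{LX} obtained a necessary and sufficient condition on $\rn$, assuming for $n=1$ that the Jacobians $J_\varphi$ and $J_{\varphi^{-1}}$ are $A_\infty$ weights. Their sufficiency proof combines a characterization of $\qa$ from \cite{KXZZ} with the reverse H\"older inequality of Gehring \cite{Gehring}. Their necessity proof uses linear programming duality on truncated trees, a reduction to the standard dyadic grid, the wavelet characterization of $\qa$ from \cite{EJPX}, and estimates for the wavelet coefficients of wavelets composed with $\varphi$. Our purpose is to prove their theorem directly from the definitions.

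\subsection{Statement of the main theorem}

For a cube $Q$, let $\cd(Q)$ consist of $Q$ and all cubes obtained from it by repeated bisection of the sides. The following quantity is that of \cite[Definition 1.6]{LX}.

\begin{definition}\label{def-gauge}
For a homeomorphism $\varphi$ of $\rn$ and a cube $Q$, let $\|\varphi\|_{\mathscr G_\beta(Q)}$ be the infimum of
$\sum_{I\in\cd(Q)}\lambda_I(|I|/|Q|)^\beta$
over all nonnegative sequences $\{\lambda_I\}_{I\in\cd(Q)}$ such that
$$
\sum_{I\in\cd(Q),\ I\supset J}\lambda_I\left(\frac{|I|}{|J|}\cdot\frac{|\varphi^{-1}(J)|}{|\varphi^{-1}(I)|}\right)^\beta\ge1
\qquad\text{for every }J\in\cd(Q).
$$
The \emph{capacity gauge} of $\varphi$ is $\|\varphi\|_{\mathscr G_\beta}:=\sup_Q\|\varphi\|_{\mathscr G_\beta(Q)}$, where $Q$ runs over all cubes.
\end{definition}

\begin{theorem}\label{thm-main}
Let $\varphi$ be an $\eta$-quasisymmetric mapping of $\rn$. There is a constant $C=C(n,\alpha,\eta)$ with the following properties.
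\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\|\varphi\|_{\mathscr G_\beta}<\infty$, then $\varphi$ maps null sets to null sets, and every $f\in\qa$ satisfies
$$\|\mathcal C_\varphi f\|_{\qa}^2\le C\,\|\varphi\|_{\mathscr G_\beta}\|f\|_{\qa}^2.$$
\item If $A\in(0,\infty)$ and $\|\mathcal C_\varphi f\|_{\qa}^2\le A\|f\|_{\qa}^2$ for every compactly supported Lipschitz function $f\in\qa$, then $\|\varphi\|_{\mathscr G_\beta}\le CA$.
\end{enumerate}
In particular, $\mathcal C_\varphi$ is bounded on $\qa$ if and only if $\|\varphi\|_{\mathscr G_\beta}<\infty$, and
$$
\|\mathcal C_\varphi\|_{\qa\to\qa}^2\simeq\|\varphi\|_{\mathscr G_\beta}.
$$
\end{theorem}

This contains \cite[Theorem 1.9]{LX}, and makes no assumption on the Jacobians when $n=1$.

\begin{remark}
The proof is arranged as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Section \ref{sec2} proves the one analytic estimate we need, Lemma \ref{lem-energy}. It turns a pointwise bound for $|h(u)-h(v)|$ into a bound for $\ce(h;P)$. Section \ref{sec3} identifies the gauge as the best constant in an inequality for sequences, by one application of the Hahn--Banach theorem.

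\item For sufficiency (Section \ref{sec4}), we expand $f\circ\varphi^{-1}$ in a telescoping series of averages of $f$ over the sets $\varphi^{-1}(I)$. No change of variables is made, so no Jacobian appears.

\item For necessity (Section \ref{sec5}), we place one Lipschitz bump in each $\varphi^{-1}(I)$. Lemma \ref{lem-energy} bounds their sum from above for every choice of signs, and averaging over the signs bounds its composition from below. Hence no orthogonal basis is needed, and every cube $Q$ can be treated directly.
\end{enumerate}
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The plan of comparing both norms with packing sequences on a dyadic tree is due to Hu and Zhou \cite{HZ} and to Liu and Xiao \cite{LX}. Lemma \ref{lem-dual} is the duality of \cite[Lemma 2.1]{HZ} and \cite[Theorem 3.1]{LX}, with a different proof, and Lemma \ref{lem-packing} is a variant of \cite[Theorem 4.6]{LX}. Telescoping averages are standard in the study of quasisymmetric invariance of Besov and Triebel--Lizorkin spaces \cite{BP,KYZ}. Lemma \ref{lem-energy} is a Schur-type estimate of the kind used for atomic decompositions \cite{FJ}. Testing with random signs is a classical device (see Luecking \cite{Luecking}), and it is used for analytic $Q_p$ spaces in \cite{HZ,CJL}. Our contribution is to reduce both directions to Lemma \ref{lem-energy} and to remove the $A_\infty$ hypothesis.
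\end{remark}

\noindent{\bf Notation.}
\begin{itemize}
\item A cube is a set $I=a+[0,\ell)^n$. We write $\ell(I)=\ell$, and $tI$ is the concentric cube of side length $t\ell$. Thus the $2^n$ children of $I$ partition $I$.
\item From now on $\varphi$ is $\eta$-quasisymmetric, and
$$\psi:=\varphi^{-1},\qquad r_I:=|\psi(I)|^{1/n}.$$
Note that $|\psi(I)|^\beta=r_I^{\,n-2\alpha}$.
\item The constants implicit in $\ls$, $\gs$ and $\simeq$ depend only on $n$, $\alpha$ and $\eta$.
\end{itemize}

\section{Quasisymmetric images of cubes}\label{sec2}

\subsection{Basic geometry}

The inverse $\psi$ is $\eta'$-quasisymmetric with $\eta'(t)=1/\eta^{-1}(1/t)$; see \cite[Proposition 10.6]{Heinonen}. This is the only fact about quasisymmetric mappings that we quote in the proof of Theorem \ref{thm-main}.

\begin{lemma}\label{lem-geom}
Let $I$ and $Q$ be cubes.
\begin{enumerate}[label=\textup{(\roman*)}]
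\item If $x\in3I$, $y\in\rn$ and $|x-y|\ge\ell(I)/8$, then $|\psi(x)-\psi(y)|\gs\diam\psi(3I)$.
\item If $J\subset3I$ is a cube with $\ell(J)\ge\ell(I)/2$, then $r_J\simeq r_I\simeq\diam\psi(3I)$.
\item For all $u\in\rn$ and $s,t>0$,
$$
\sum_{J\in\cd(Q),\ \psi(J)\ni u}\min\left\{\frac t{r_J},\,\frac{r_J}t\right\}^s\le C(n,\eta,s).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every $z\in3I$ satisfies $|z-x|\le24\sqrt n\,|y-x|$. Hence $|\psi(z)-\psi(x)|\ls|\psi(y)-\psi(x)|$.

(ii) Apply (i) with $x$ the center of $J$ and with any $y\notin J$. It follows that $\psi(J)$ contains a ball of radius comparable to $\diam\psi(3I)$. Since $\psi(J)\subset\psi(3I)$, we get $r_J\simeq\diam\psi(3I)$. This includes the case $J=I$.

(iii) If $J$ and $J'$ are distinct children of a cube $R$, then (ii) gives $r_J^n\le r_R^n-r_{J'}^n\le\theta^nr_R^n$ for some $\theta=\theta(n,\eta)<1$. The cubes in the sum form a chain, along which $r_J$ is multiplied by at most $\theta$ at each step. The terms with $r_J\ge t$ and those with $r_J<t$ therefore each add up to at most $(1-\theta^s)^{-1}$.
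\end{proof}

\begin{remark}
Open or closed cubes, which are also allowed in \cite{LX}, give the same gauge, because $|\psi(\partial I)|=0$. Indeed, if $J$ is any cube centered at $x\in\partial I$, then $3J\setminus\partial I$ contains a cube of side length $\ell(J)/2$. By Lemma \ref{lem-geom}(ii), $\psi(x)$ is not a density point of $\psi(\partial I)$.
\end{remark}

\subsection{An energy estimate}

We shall use the next lemma both for $\psi$ and for the identity mapping, for which $r_I=\ell(I)$.

\begin{lemma}\label{lem-energy}
Let $P,Q$ be cubes, let $\{c_I\}_{I\in\cd(Q)}$ be nonnegative, and let $h$ be measurable on $P$. Suppose that, for almost every $(u,v)\in P\times P$,
\begin{equation}\label{eq-pointwise}
|h(u)-h(v)|\le\sum_{I\in\cd(Q)}c_I\min\left\{1,\,\frac{|u-v|}{r_I}\right\}\left(\one_{\psi(I)}(u)+\one_{\psi(I)}(v)\right).
\end{equation}
Then
$$
\ce(h;P)\ls\sum_{I\in\cd(Q)}c_I^2\,r_I^{-2\alpha}\,|P\cap\psi(I)|.
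$$
\end{lemma}

\begin{proof}
Put $\kappa(s):=s^{-\alpha}\min\{1,s\}$ and
$$
k_I(u,v):=\kappa\left(\frac{|u-v|}{r_I}\right)\left(\one_{\psi(I)}(u)+\one_{\psi(I)}(v)\right).
$$
We have $\kappa(s)\le\min\{s,1/s\}^\delta$, where $\delta:=\min\{\alpha,1-\alpha\}>0$. Hence Lemma \ref{lem-geom}(iii) gives $\sum_Ik_I(u,v)\ls1$ for $u\ne v$. By \eqref{eq-pointwise} and the Cauchy--Schwarz inequality,
$$
\frac{|h(u)-h(v)|^2}{|u-v|^{2\alpha}}
\le\left(\sum_Ic_I\,r_I^{-\alpha}\,k_I(u,v)\right)^2
\ls\sum_Ic_I^2\,r_I^{-2\alpha}\,k_I(u,v).
$$
Divide by $|u-v|^n$ and integrate over $P\times P$. The lemma follows, since symmetry and polar coordinates give
$$
\int_P\int_P\frac{k_I(u,v)}{|u-v|^n}\,du\,dv
\ls|P\cap\psi(I)|\int_0^\infty\kappa(s)\,\frac{ds}s
\ls|P\cap\psi(I)|.\qedhere
$$
\end{proof}

\section{The capacity gauge}\label{sec3}

Fix a cube $Q$. In this section $I$ and $J$ range over $\cd(Q)$. Call a nonnegative sequence $\nu=\{\nu_I\}$ \emph{admissible} if
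\begin{equation}\label{eq-adm}
\sum_{I\supset J}\nu_I\left(\frac{|\psi(J)|}{|\psi(I)|}\right)^\beta\ge\left(\frac{|J|}{|Q|}\right)^\beta
\qquad\text{for every }J.
\end{equation}
The substitution $\nu_I=\lambda_I(|I|/|Q|)^\beta$ in Definition \ref{def-gauge} shows that $\|\varphi\|_{\mathscr G_\beta(Q)}$ is the infimum of $\|\nu\|_{\ell^1}$ over all admissible $\nu$.

\subsection{The gauge as a best constant}

For a nonnegative sequence $d=\{d_J\}$, define
$$
L(d):=\sum_Jd_J\left(\frac{|J|}{|Q|}\right)^\beta,\qquad
(Td)_I:=\sum_{J\subset I}d_J\left(\frac{|\psi(J)|}{|\psi(I)|}\right)^\beta.
$$
Note that $d_I\le(Td)_I$.

\begin{lemma}\label{lem-dual}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\|\varphi\|_{\mathscr G_\beta(Q)}<\infty$, then $L(d)\le\|\varphi\|_{\mathscr G_\beta(Q)}\|Td\|_{\ell^\infty}$ for all $d\ge0$.
\item If $A\in(0,\infty)$ and $L(d)\le A\|Td\|_{\ell^\infty}$ for all finitely supported $d\ge0$, then $\|\varphi\|_{\mathscr G_\beta(Q)}\le A$.
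\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiply \eqref{eq-adm} by $d_J$ and sum over $J$. This gives $L(d)\le\sum_I\nu_I(Td)_I$ for every admissible $\nu$.

(ii) Each cube has finitely many ancestors in $\cd(Q)$, so $Td$ is finitely supported when $d$ is. Hence
$$
K:=\{Td:\ d\ge0\text{ is finitely supported and }L(d)=A\}
$$
is a convex subset of the real Banach space $c_0(\cd(Q))$. By hypothesis, $K$ misses the open unit ball. The Hahn--Banach separation theorem gives $\xi\in\ell^1(\cd(Q))$ with $\|\xi\|_{\ell^1}=1$ and $\langle\xi,\cdot\rangle\ge1$ on $K$. Take for $d$ the sequence whose only nonzero term is $d_J=A(|Q|/|J|)^\beta$. Then $\langle\xi,Td\rangle\ge1$ reads
$$
\sum_{I\supset J}A\,\xi_I\left(\frac{|\psi(J)|}{|\psi(I)|}\right)^\beta\ge\left(\frac{|J|}{|Q|}\right)^\beta.
$$
Thus $\{A|\xi_I|\}$ is admissible, and its $\ell^1$ norm is $A$.
\end{proof}

\subsection{Finite gauge and null sets}

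The following observation is all that we need in place of the $A_\infty$ hypothesis.

\begin{lemma}\label{lem-null}
If $\|\varphi\|_{\mathscr G_\beta(Q)}<\infty$ and $|N|=0$, then $|Q\cap\varphi(N)|=0$.
\end{lemma}

\begin{proof}
Take an admissible $\nu\in\ell^1$ and put $F:=\sum_I\nu_I|\psi(I)|^{-\beta}\one_{\psi(I)}$. The Minkowski inequality gives $\|F\|_{L^{1/\beta}}\le\|\nu\|_{\ell^1}<\infty$. By \eqref{eq-adm}, we have $F^{1/\beta}\ge|J|/(|Q|\,|\psi(J)|)$ on $\psi(J)$, and so
$$
|J|\le|Q|\int_{\psi(J)}F^{1/\beta}\,du\qquad\text{for every }J.
$$
If $U$ is open, then $Q\cap\varphi(U)$ is a disjoint union of cubes of $\cd(Q)$. Hence $|Q\cap\varphi(U)|\le|Q|\int_UF^{1/\beta}\,du$. Now take $U\supset N$ of arbitrarily small measure.
\end{proof}

\section{From a finite gauge to a bounded operator}\label{sec4}

\subsection{A packing estimate for oscillations}

Given $f\in\qa$ and a cube $I$, define
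$$
m_I:=\frac1{|\psi(I)|}\int_{\psi(I)}f(u)\,du,\qquad
c_I:=\left(r_I^{-2n}\int_{\psi(I)}\int_{\psi(3I)}|f(u)-f(v)|^2\,dv\,du\right)^{1/2}.
$$
The Cauchy--Schwarz inequality and Lemma \ref{lem-geom}(ii) show that
\begin{equation}\label{eq-means}
|m_I-m_J|\ls c_I\qquad\text{for every cube }J\subset3I\text{ with }\ell(J)\ge\ell(I)/2.
\end{equation}

\begin{lemma}\label{lem-packing}
For every cube $R$,
$$
\sum_{I\in\cd(R)}c_I^2\,|\psi(I)|^\beta\ls|\psi(R)|^\beta\,\|f\|_{\qa}^2.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem-geom}(ii), $\psi(3R)$ lies in a cube $P$ with $|P|\simeq|\psi(R)|$. The left-hand side equals
$$
\int_P\int_P|f(u)-f(v)|^2\sum_{I\in\cd(R)}r_I^{-n-2\alpha}\,\one_{\psi(I)}(u)\,\one_{\psi(3I)}(v)\,dv\,du.
$$
Each nonzero term of the inner sum has $r_I\simeq\diam\psi(3I)\ge|u-v|$. By Lemma \ref{lem-geom}(iii), that sum is $\ls|u-v|^{-n-2\alpha}$. So the whole expression is $\ls\ce(f;P)\le|P|^\beta\|f\|_{\qa}^2$.
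\end{proof}

\subsection{Proof of the sufficiency part of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}\textup{(i)}]
By Lemma \ref{lem-null}, $\varphi$ maps null sets to null sets. Hence, for $f\in\qa$, the function $g:=f\circ\psi$ is measurable and well defined almost everywhere. Moreover, $\psi(x)$ is a Lebesgue point of $f$ for almost every $x$.

Fix a cube $Q$. For $x\in Q$ and $j\ge0$, let $I_j(x)$ be the cube of $\cd(Q)$ that contains $x$ and has side length $2^{-j}\ell(Q)$. The sets $\psi(I_j(x))$ contain $\psi(x)$ and shrink to it. By Lemma \ref{lem-geom}(ii), their measures are comparable to the $n$-th powers of their diameters. Therefore $m_{I_j(x)}\to g(x)$ for almost every $x\in Q$.

Let $x\ne y$ be two such points, and let $k\ge0$ be the largest integer with $\max_i|x_i-y_i|\le2^{-k}\ell(Q)$. Then $I_k(y)\subset3I_k(x)$ and $2^{-k}\ell(Q)<2|x-y|$. Telescoping and using \eqref{eq-means}, we obtain
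\begin{align*}
|g(x)-g(y)|
&\le|m_{I_k(x)}-m_{I_k(y)}|+\sum_{j\ge k}\Big(|m_{I_j(x)}-m_{I_{j+1}(x)}|+|m_{I_j(y)}-m_{I_{j+1}(y)}|\Big)\\
&\ls\sum_{j\ge k}\big(c_{I_j(x)}+c_{I_j(y)}\big)\\
&\le2\sum_{I\in\cd(Q)}c_I\min\left\{1,\,\frac{|x-y|}{\ell(I)}\right\}\big(\one_I(x)+\one_I(y)\big).
\end{align*}
Up to a constant factor, this is \eqref{eq-pointwise} for the identity mapping, with $P=Q$. Put $d_I:=c_I^2$. Applying Lemmas \ref{lem-energy}, \ref{lem-dual}(i) and \ref{lem-packing} in turn gives
$$
|Q|^{-\beta}\,\ce(g;Q)\ls L(d)\le\|\varphi\|_{\mathscr G_\beta(Q)}\|Td\|_{\ell^\infty}
\ls\|\varphi\|_{\mathscr G_\beta}\|f\|_{\qa}^2.
$$
In particular $\ce(g;Q)<\infty$, so $g\in L^2(Q)$ by the Fubini theorem. Taking the supremum over $Q$ completes the proof.
\end{proof}

\section{From a bounded operator to a finite gauge}\label{sec5}

\subsection{Sums of Lipschitz bumps}

For a cube $I$, define
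$$
b_I(u):=\min\left\{1,\ r_I^{-1}\dist\big(u,\ \rn\setminus\psi(\tfrac12I)\big)\right\}.
$$
This function takes values in $[0,1]$, is $r_I^{-1}$-Lipschitz, and vanishes outside $\psi(\frac12I)$. Hence
\begin{equation}\label{eq-bump-upper}
|b_I(u)-b_I(v)|\le\min\left\{1,\,\frac{|u-v|}{r_I}\right\}\left(\one_{\psi(I)}(u)+\one_{\psi(I)}(v)\right).
\end{equation}
If $x\in\frac14I$ and $y\notin\frac12I$, then $|x-y|\ge\ell(I)/8$, so $|\psi(x)-\psi(y)|\gs r_I$ by Lemma \ref{lem-geom}(i). Thus $b_I\circ\psi\gs1$ on $\frac14I$, while $b_I\circ\psi=0$ on $I\setminus\frac12I$. Consequently,
\begin{equation}\label{eq-bump-lower}
\ce(b_I\circ\psi;I)\gs|I|^2\,\ell(I)^{-n-2\alpha}=|I|^\beta.
\end{equation}

\begin{lemma}\label{lem-test}
Let $Q$ be a cube, and let $d=\{d_I\}_{I\in\cd(Q)}$ be nonnegative and finitely supported, with $\|Td\|_{\ell^\infty}\le1$. For every choice of signs $\varepsilon_I\in\{-1,1\}$, the function
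$$
f_\varepsilon:=\sum_{I\in\cd(Q)}\varepsilon_I\sqrt{d_I}\,b_I
$$
satisfies $\|f_\varepsilon\|_{\qa}\ls1$.
\end{lemma}

\begin{proof}
Fix a cube $P$ and write $\ell:=\ell(P)$. By \eqref{eq-bump-upper} and Lemma \ref{lem-energy},
$$
\ce(f_\varepsilon;P)\ls\sum_{I\in\cd(Q)}d_I\,r_I^{-2\alpha}\,|P\cap\psi(I)|=:\mathrm Z_1+\mathrm Z_2,
$$
where $\mathrm Z_1$ collects the terms with $r_I>\ell$ and $\mathrm Z_2$ those with $r_I\le\ell$. We show that both are $\ls|P|^\beta$.

\medskip
{\bf Large cubes.} Since $d_I\le1$, Lemma \ref{lem-geom}(iii) gives
$$
\mathrm Z_1\le\int_P\ \sum_{I\in\cd(Q),\ r_I>\ell}r_I^{-2\alpha}\,\one_{\psi(I)}(u)\,du\ls\ell^{-2\alpha}|P|=|P|^\beta.
$$

\medskip
{\bf Small cubes.} Let $\mathcal M$ be the family of maximal cubes $R\in\cd(Q)$ such that $r_R\le\ell$ and $\psi(R)\cap P\ne\emptyset$. Since $(Td)_R\le1$,
$$
\mathrm Z_2\le\sum_{R\in\mathcal M}\sum_{I\in\cd(R)}d_I\,|\psi(I)|^\beta
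\le\sum_{R\in\mathcal M}|\psi(R)|^\beta\le(\#\mathcal M)\,|P|^\beta.
$$
If $Q\in\mathcal M$, then $\#\mathcal M=1$. Otherwise each $R\in\mathcal M$ has a parent $R'\in\cd(Q)$, and $r_{R'}>\ell$ by maximality. Lemma \ref{lem-geom}(ii) then gives $|\psi(R)|\simeq\ell^n$ and $\diam\psi(R)\ls\ell$. The sets $\psi(R)$, $R\in\mathcal M$, are disjoint and meet $P$, so comparing volumes yields $\#\mathcal M\ls1$.
\end{proof}

\subsection{Proof of the necessity part of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}\textup{(ii)}]
Let $Q$, $d$ and $f_\varepsilon$ be as in Lemma \ref{lem-test}. Each $f_\varepsilon$ is Lipschitz and compactly supported, so the hypothesis and Lemma \ref{lem-test} give
$$
\ce(f_\varepsilon\circ\psi;Q)\le A\,|Q|^\beta\,\|f_\varepsilon\|_{\qa}^2\ls A\,|Q|^\beta.
$$
Let $\mathbb E$ denote the average over all choices of the finitely many signs involved. Using $\mathbb E(\varepsilon_I\varepsilon_J)=0$ for $I\ne J$, and then \eqref{eq-bump-lower}, we find
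$$
\mathbb E\,\ce(f_\varepsilon\circ\psi;Q)=\sum_{I\in\cd(Q)}d_I\,\ce(b_I\circ\psi;Q)
\gs\sum_{I\in\cd(Q)}d_I\,|I|^\beta=|Q|^\beta L(d).
$$
Hence $L(d)\ls A$. By homogeneity, $L(d)\ls A\|Td\|_{\ell^\infty}$ for every finitely supported $d\ge0$. Lemma \ref{lem-dual}(ii) now gives $\|\varphi\|_{\mathscr G_\beta(Q)}\ls A$, uniformly in $Q$. This completes the proof of Theorem \ref{thm-main}.
\end{proof}

\section{An application on the line}\label{sec6}

Beurling and Ahlfors \cite{BA} constructed quasisymmetric mappings of $\mathbb R$ that are not locally absolutely continuous. The hypotheses of \cite{LX} exclude such mappings, but Theorem \ref{thm-main} applies to them.

\begin{corollary}
Let $n=1$ and $0<\alpha<1/2$, and let $\varphi$ be quasisymmetric but not locally absolutely continuous. Then $\|\varphi\|_{\mathscr G_{1-2\alpha}}=\infty$, and $\mathcal C_\varphi$ is unbounded even on the compactly supported Lipschitz functions in $\mathcal Q_\alpha(\mathbb R)$.
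\end{corollary}

\begin{proof}
A continuous monotone function that maps null sets to null sets is locally absolutely continuous. So Theorem \ref{thm-main}(i) shows that the gauge is infinite, and Theorem \ref{thm-main}(ii) gives the second assertion.
\end{proof}

\end{document}
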